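\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The distance between unitary orbits]{Hardness of approximating the distance between unitary orbits of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Whether two $n\times n$ matrices are unitarily equivalent can be decided in polynomial time. We show that the distance between their unitary orbits, in the Frobenius norm or the operator norm, is NP-hard to approximate within a fixed power of $n$. Under the standard assumption that lattice problems are hard to approximate within polynomial factors, the factors $n^{1/2-\epsilon}$ and $n^{1-\epsilon}$, respectively, cannot be achieved. All this holds for direct sums of blocks of size at most $3$. For blocks of bounded size we show that the exponents $1/2$ and $1$ are attained by a semidefinite program.
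\end{abstract}

\maketitle

\section{Introduction}

Let $A$ and $B$ be complex $n\times n$ matrices and let $\|\cdot\|_p$ be the Schatten $p$-norm, so that $p=2$ gives the Frobenius norm and $p=\infty$ the operator norm. The distance between the unitary orbits of $A$ and $B$ is
$$d_p(A,B)=\min\{\|UAU^*-B\|_p: U\text{ unitary}\}.$$
One can decide in polynomial time whether this is zero. We consider the problem of how well it can be approximated in polynomial time.

For normal matrices the answer is classical. An optimal matching of eigenvalues gives $d_2$ exactly, by the theorem of Hoffman and Wielandt~\cite{HW}, and gives $d_\infty$ up to a constant factor, by that of Bhatia, Davis and McIntosh~\cite{BDM}. In general one can look for local minima by gradient flows~\cite{LPS}. Allen-Zhu, Garg, Li, Oliveira and Wigderson~\cite[Theorem M3]{AGLOW} gave a polynomial time algorithm, for the more general left-right action on tuples, which distinguishes distance $\epsilon$ from distance $\epsilon^{1/\mathrm{poly}}M^{\mathrm{poly}}$, where $M$ bounds the entries.

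Approximating the distance between orbits within a multiplicative factor is the \emph{robust orbit problem} of B\"urgisser, Do\u{g}an, Makam, Walter and Wigderson~\cite{BDMWW}. They treated actions of tori, for which they deduced NP-hardness within a factor $n^{c/\log\log n}$ from the closest vector problem. There a lattice is supplied by the weights of the action, which are part of the input. For non-commutative groups, random tensors are treated in~\cite{CEMQ}. For conjugation of matrices, as far as we know, it was open whether even a constant factor can be achieved.

We show that it cannot. Namely, for $2\leq p\leq\infty$, no polynomial time algorithm approximates $d_p$ within $n^c$ unless $\mathrm{P}=\mathrm{NP}$, where $c>0$ is an absolute constant. Further, the factor $n^{1-1/p-\epsilon}$ cannot be achieved unless the closest vector problem can be approximated in polynomial time within a polynomial factor (Theorem~\ref{hard}). The matrices involved are direct sums of blocks of size at most $3$, and they differ in just one entry.

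It is natural to ask whether $1-1/p$ is the right exponent. We prove that it is for matrices with blocks of bounded size, by showing that a semidefinite program approximates $d_p$ within $O(n^{1-1/p})$ (Theorem~\ref{alg}). We do not prove this upper bound for arbitrary matrices. It is stated as a conjecture in Section~\ref{ampl}, where we also give matrices for which $d_\infty(A\oplus A,B\oplus B)$ is smaller than $d_\infty(A,B)$ by a factor of order $n$. Marcoux, Sarkowicz and Zhang~\cite[Section 3.1]{MSZ} asked for explicit matrices whose distance decreases at all under amplification.

We remark that the integers in our reduction are winding numbers of almost commuting unitaries, in the sense of Exel and Loring~\cite{EL}. The matrices are modelled on representations of dimension drop $C^*$-algebras, whose $K$-theory is known to obstruct approximate unitary equivalence (see~\cite{DL}).

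\section{The distance between unitary orbits}

In this section, we fix conventions and recall the properties of winding numbers that give lower bounds on $d_p$. We then prove a cancellation property of $d_1$, which is needed for the upper bounds.

\subsection{Conventions}
Throughout, $p\in[2,\infty]$ is rational or infinite, and $1/p+1/q=1$. We write $\|\cdot\|$ for the operator norm and $|\cdot|$ for the Frobenius norm. For vectors, $\|\cdot\|_p$ is the $\ell_p$ norm. The letters $c$ and $C$ denote positive constants that may change from line to line, and are absolute unless we say otherwise.

A matrix is \emph{$k$-normal} if it is unitarily equivalent to a direct sum of blocks of size at most $k$. Inputs to algorithms have entries in $\Q(i)$, written in binary. An algorithm \emph{approximates} a quantity $d$ within a factor $\gamma$ if its output lies between $d$ and $\gamma d$.

We use two standard facts about Schatten norms~\cite{Bh}: deleting the off-diagonal blocks of a matrix does not increase its norm, and a unitary polar factor of a matrix is a nearest unitary to it. Also, if $f$ is smooth and $X$, $Y$ are Hermitian with spectra in $[-2,2]$, then
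\begin{equation}\label{oplip}
\|f(X)-f(Y)\|_p\leq C_f\|X-Y\|_p.
\end{equation}
This follows from $\|e^{itX}-e^{itY}\|_p\leq|t|\,\|X-Y\|_p$ by cutting $f$ off and using Fourier inversion.

\subsection{Winding numbers}
For unitaries $V$ and $W$ with $\|V-W\|<2$, we use the principal logarithm to define
$$\tau(V,W)=\frac{1}{2\pi i}\tr\log(WV^*).$$
This is a continuous real function, with $\tau(V^*,W^*)=-\tau(V,W)$ and
\begin{equation}\label{det}
e^{2\pi i\tau(V,W)}=\det W/\det V.
\end{equation}
In particular, it is an integer when $V$ and $W$ are conjugate. As $|\theta|\leq\frac{\pi}{2}|e^{i\theta}-1|$ for $|\theta|\leq\pi$, we also have
\begin{equation}\label{taubound}
|\tau(V,W)|\leq\tfrac14\|V-W\|_1.
\end{equation}

\begin{lemma}\label{wind}
Let $V_j$, $W_j$ be unitary and let $X$, $Y$ be Hermitian.
\begin{enumerate}
\item If $\sum_j\|V_j-W_j\|<2$, then $\tau(\prod_jV_j,\prod_jW_j)=\sum_j\tau(V_j,W_j)$.
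\item If $\|X-Y\|<1/\pi$, then $\tau(e^{2\pi iX},e^{2\pi iY})=\tr Y-\tr X$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $0\leq t\leq1$, replace $W_j$ by $\exp(t\log(W_jV_j^*))V_j$ and $Y$ by $X+t(Y-X)$. The hypotheses continue to hold. In each case the difference between the two sides is continuous in $t$, is an integer by Equation~\ref{det}, and vanishes at $t=0$.
\end{proof}

\subsection{Cancellation in the trace norm}
The function $\Theta$ in the next proof is the Liv\v{s}ic characteristic function of a unitary block matrix.

\begin{proposition}\label{cancel}
For any square matrix $Z$, we have $d_1(A\oplus Z,B\oplus Z)=d_1(A,B)$.
\end{proposition}
\begin{proof}
The left side is clearly at most the right. For the converse, let $W=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ be unitary and let $\Delta=W^*(B\oplus Z)W-A\oplus Z$. We show that $d_1(A,B)\leq\|\Delta\|_1$. By density, we can assume that no eigenvector of $W$ lies in the second summand. Then $d$ has spectral radius less than $1$.

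For $|\zeta|=1$, let
$$Q=(I-\zeta d)^{-1}c,\qquad \Theta=a+\zeta bQ,\qquad R=\begin{pmatrix}I\\ \zeta Q\end{pmatrix},\qquad\text{so that}\quad WR=\begin{pmatrix}\Theta\\Q\end{pmatrix}.$$
Comparing $R^*R$ with $(WR)^*WR$ shows that $\Theta$ is unitary. Further, the two terms $Q^*ZQ$ in $R^*\Delta R$ cancel, so $R^*\Delta R=\Theta^*B\Theta-A$.

As $cc^*=I-dd^*$, the average of $RR^*$ over the unit circle is $I\oplus\sum_{j\geq0}d^jcc^*d^{*j}=I$. Let $\Delta=\sum_js_jx_jy_j^*$ be a singular value decomposition. For each $\zeta$,
$$d_1(A,B)\leq\|R^*\Delta R\|_1\leq\sum_js_j|R^*x_j|\,|R^*y_j|.$$
By the Cauchy-Schwarz inequality, the average of the last sum is at most $\sum_js_j=\|\Delta\|_1$.
\end{proof}

\section{Linear systems and block diagonal matrices}\label{systems}

We now associate a pair of matrices to a system of linear equations, so that the distance between their orbits measures the size of the smallest integer solution.

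\begin{definition}
A matrix $M=(M_{aj})$ with entries in $\{0,\pm1\}$ is \emph{sparse} if each row has at most three non-zero entries, each of the sets $S_j=\{a:M_{aj}\neq0\}$ has two or three elements, and $|S_j\cap S_{j'}|\leq1$ for $j\neq j'$.
\end{definition}

Let $M$ be sparse, with rows numbered $1,2,\dots$, and let a positive integer $L_j$ be given for each column. Let $e_1,e_2,\dots$ be the coordinate vectors. We define
$$\mu=\inf\{\|(x_jL_j^{-1/q})_j\|_p: x\text{ an integer vector},\ Mx=e_1\},$$
with $\mu=\infty$ if there is no solution.

For $s\in[-2,2]$, let $Z_j(s)$ be the matrix with rows and columns indexed by $S_j$ and entries
$$Z_j(s)_{aa}=M_{aj}s+ia,\qquad Z_j(s)_{ab}=\min(1,2-|s|)\quad(a\neq b).$$
This is a Lipschitz path whose two ends are diagonal. We sample it at the equally spaced points $s_{jl}=-2+(4l-2)/L_j$, $1\leq l\leq L_j$, and let
$$Z=\bigoplus_j\bigoplus_{l=1}^{L_j}Z_j(s_{jl}),\qquad A=Z\oplus(-2+i),\qquad B=Z\oplus(2+i).$$
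Then $A$ and $B$ are $3$-normal, of size at most $1+3\sum_jL_j$.

\begin{theorem}\label{gadget}
There are absolute constants $c,C>0$ so that
$$c\min(1,\mu)\leq d_p(A,B)\leq C\min(1,\mu).$$
\end{theorem}
\begin{proof}
We begin with the upper bound. As $\|A-B\|_p=4$, we can assume that $\mu\leq1$. Let $x$ attain $\mu$, so that $|x_j|\leq L_j$. We modify $A$ and $B$ by sliding the blocks along their paths.

Suppose $x_j>0$. In $A$, we replace $s_{jl}$ by $s_{j,l+x_j}$ for $l\leq L_j-x_j$ and by $2$ for the other $l$. In $B$, we replace $s_{jl}$ by $-2$ for $l\leq x_j$. If $x_j<0$, we do the same with $|x_j|$ in place of $x_j$ and the direction of the interval reversed. Each $s_{jl}$ moves by at most $4|x_j|/L_j$. Hence the new matrices $A'$ and $B'$ are within $C\|(x_jL_j^{1/p-1})_j\|_p=C\mu$ of $A$ and $B$.

The blocks $Z_j(s)$ with $|s|<2$ are the same in $A'$ and $B'$. What remains of $A'$ is diagonal, with entries of the form $\pm2+ia$, and changing the signs of their real parts gives what remains of $B'$. For fixed $a$, these real parts add up to $2(Mx-e_1)_a=0$, so the two signs occur equally often. Thus $A'$ and $B'$ are conjugate by a permutation matrix, and the upper bound follows.

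For the lower bound, let $\delta=d_p(A,B)$. It suffices to show that $\mu\leq C\delta$ when $\delta$ is less than a small absolute constant. Write $A=K+iH$ and $B=K'+iH$ with $K$, $K'$ real symmetric and $H$ a diagonal integer matrix. Let $E_a$ be the eigenspace of $H$ with eigenvalue $a$.

\begin{lemma}
There is a unitary $U$ preserving each $E_a$ so that $\Delta=UKU^*-K'$ satisfies $\|\Delta\|_p\leq C\delta$.
\end{lemma}
\begin{proof}
Let $U_0$ attain $\delta$. Taking Hermitian and skew-Hermitian parts, we get $\|U_0KU_0^*-K'\|_p\leq\delta$ and $\|U_0H-HU_0\|_p\leq\delta$. The second bound gives $\|e^{i\theta H}U_0e^{-i\theta H}-U_0\|_p\leq|\theta|\delta$. So the average of $e^{i\theta H}U_0e^{-i\theta H}$ over $[-\pi,\pi]$, which preserves each $E_a$, is within $\pi\delta/2$ of $U_0$. Let $U$ be a unitary polar factor of this average, chosen on each $E_a$ separately. Then $\|U-U_0\|_p\leq\pi\delta$, and the claim follows as $\|K\|\leq4$.
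\end{proof}

Let $\delta_j$ be the $p$-norm of the compression of $\Delta$ to $\bigoplus_{a\in S_j}E_a$. Each $S_j$ meets at most six others, so the sets $S_j$ can be divided into seven families of pairwise disjoint sets. Deleting off-diagonal blocks for each family, we obtain
\begin{equation}\label{deltaj}
\|(\delta_j)_j\|_p\leq7\|\Delta\|_p\leq C\delta.
\end{equation}

We next extract an integer from each path. Fix a smooth function $g:\R\to[0,1]$ with $g(s)=0$ for $s\leq-1$ and $g(-s)=1-g(s)$. Then $f=e^{2\pi ig}-1$ vanishes outside $[-1,1]$. For a unit vector $v\in\R^{S_j}$, let $V_j(v)$ be the unitary that equals $I+f(s_{jl})vv^*$ on the space of the block $Z_j(s_{jl})$, for each $l$, and is the identity elsewhere.

\begin{lemma}\label{almost}
We have $\|UV_j(v)U^*-V_j(v)\|_p\leq C\delta_j$.
\end{lemma}
\begin{proof}
We can write $V_j(v)=I+\sum_{a,b\in S_j}v_av_bF_{ab}$, where $F_{ab}$ equals $f(s_{jl})e_ae_b^*$ on the space of $Z_j(s_{jl})$ and is zero elsewhere. Let $K_{ab}:E_b\to E_a$ denote the components of $K$. For distinct $a,b\in S_j$, sparseness implies that only the $j$th path contributes to $K_{ab}$. Its off-diagonal entries equal $1$ wherever $f\neq0$. Hence
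$$F_{ab}=f(M_{aj}K_{aa})K_{ab},\qquad F_{aa}=F_{ab}K_{ba}.$$
The same formulae hold with $K'$ in place of $K$. Conjugation by $U$ takes each component of $K$ that occurs here to within $\delta_j$ of the corresponding component of $K'$. The claim follows from Equation~\ref{oplip}.
\end{proof}

As $\delta$ is small, we can define the integers
$$x_j=\tau(UV_j(v)U^*,V_j(v)).$$
They do not depend on $v$, since the unit sphere of $\R^{S_j}$ is connected. The matrix in Lemma~\ref{almost} has rank at most $2L_j$. By Equation~\ref{taubound} and H\"older's inequality, $|x_j|\leq CL_j^{1/q}\delta_j$. Equation~\ref{deltaj} now gives $\|(x_jL_j^{-1/q})_j\|_p\leq C\delta$.

It remains to show that $Mx=e_1$. Fix a row $a$, and let $X=g(K_{aa})$ and $X'=g(K'_{aa})$, extended by zero on $E_a^\perp$. By Equation~\ref{oplip}, $\|UXU^*-X'\|\leq C\delta$. As $g(-s)=1-g(s)$ and $g(\pm2)$ are integers,
$$e^{2\pi iX}=e^{2\pi iX'}=\prod_{j:\,a\in S_j}V_j(e_a)^{M_{aj}}.$$
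There are at most three factors, so both parts of Lemma~\ref{wind} apply and give
$$(Mx)_a=\tau(e^{2\pi iUXU^*},e^{2\pi iX'})=\tr X'-\tr X.$$
The right side is $g(2)-g(-2)=1$ if $a=1$ and is $0$ otherwise, as required.
\end{proof}

\section{Hardness of approximation}

For a rational $m\times r$ matrix $G$ of rank $r$ and $t\in\Q^m$, let
$$\lambda_p(G,t)=\min\{\|Gz-t\|_p:z\in\Z^r\}.$$
The problem $\mathrm{GapCVP}$ with factor $\gamma$ is to distinguish $\lambda_2\leq1$ from $\lambda_2>\gamma$. We use the following theorem, due to OpenAI for $\kappa=1/400$ and to Song for every $\kappa<1/2$. We refer to Gao~\cite{Ga} for an account. Any one positive value of $\kappa$ suffices for us.

\begin{theorem}\label{cvp}
There is $\kappa>0$ so that $\mathrm{GapCVP}$ with factor $r^\kappa$ is NP-hard under deterministic polynomial time reductions.
\end{theorem}

It is a standard conjecture, on which lattice cryptography depends, that there is no polynomial time algorithm with factor $r^\kappa$ for any fixed $\kappa$.

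We first encode a lattice by a pair of matrices. The parameter $\Gamma$ determines how large a gap survives the encoding.

\begin{proposition}\label{encode}
Let $G$ and $t$ be integral, let $\rho\geq1$ be a power of $2$, and let $N$ be the total bit length of these data. For any integer $\Gamma\geq1$, we can construct, in time polynomial in $N$ and $\Gamma$, $3$-normal matrices $A$, $B$ of size at most $N^C\Gamma^q$ so that
\begin{enumerate}
\item if $\lambda_p(G,t)\leq\rho$, then $d_p(A,B)\leq C/\Gamma$.
\item $d_p(A,B)\geq c\min\left(1,\lambda_p(G,t)/(\rho\Gamma\log N)\right)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\rho=2^{h_0}$. By Cramer's rule, we can compute $h_1\leq N^C$ so that $\|Gz-t\|_p\leq\rho$ implies $\|z\|_\infty\leq2^{h_1}$. Consider the equations
\begin{equation}\label{digits}
u=1,\qquad \sum_{h=0}^{h_0}2^hy_{ih}-\sum_{l=1}^r\sum_{h=0}^{h_1}2^hG_{il}z_{lh}+t_iu=0\quad(1\leq i\leq m)
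\end{equation}
in integer unknowns $u$, $y_{ih}$ and $z_{lh}$, which we also denote by $\xi_1,\dots,\xi_\ell$. For any solution, the vector with entries $y_i=\sum_h2^hy_{ih}$ lies in $G\Z^r-t$. If $\lambda_p\leq\rho$, binary expansions give a solution with all unknowns in $\{0,\pm1\}$ and $\|(2^hy_{ih})_{i,h}\|_p\leq\|y\|_p\leq\rho$. We call this the binary solution.

We make the system sparse in three steps, which do not change the set of integer solutions for the $\xi_v$. First, for each homogeneous equation $\sum_v\alpha_v\xi_v=0$, write $\alpha_v=\sum_{h<h_2}2^h\alpha_{vh}$ with $\alpha_{vh}\in\{0,\pm1\}$. We replace the equation by
$$b_h+\sum_v\alpha_{vh}\xi_v=b_{h+1}+b_{h+1}\qquad(0\leq h<h_2),$$
where $b_0=b_{h_2}=0$ and the other $b_h$ are new unknowns. Multiplying by $2^h$ and adding recovers the old equation. Conversely, a solution of the old equation extends by $b_h=-\sum_{h'\geq h}\sum_v2^{h'-h}\alpha_{vh'}\xi_v$. For the binary solution, $|b_h|\leq\ell$ by induction on $h$.

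Second, we introduce unknowns for partial sums, so that each equation has at most three terms, each of which is an unknown with a sign. In the binary solution, all unknowns are now bounded by $4\ell$.

Third, we replace an unknown that occurs $o$ times by $3o$ copies arranged in a cycle. We add equations saying that neighbouring copies are equal, and substitute every third copy for one occurrence. Each copy then lies in two or three equations, and two copies lie together in at most one. Taking $u=1$ as the first equation, we obtain a system $Mx=e_1$ with $M$ sparse and $J\leq N^C$ columns.

Let $\eta=1/(4\ell J)$. We give one copy of each $y_{ih}$ the weight $\max(2^h/\rho,\eta)$, and all other unknowns the weight $\eta$. Denote the weights by $w_j$. For the binary solution, $\|(w_jx_j)_j\|_p\leq1+\eta\|x\|_1\leq2$. For any integer solution, $|y_i|$ is at most the largest weighted absolute value of the $y_{ih}$, multiplied by
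$$\sum_{h=0}^{h_0}\min(\rho,2^h/\eta)\leq\rho\,(3+\log_2(1/\eta)).$$
Hence $\lambda_p\leq C\rho\log N\,\|(w_jx_j)_j\|_p$.

Finally, let $L_j=\lceil(\Gamma/w_j)^q\rceil$. Then $w_j/(2\Gamma)\leq L_j^{-1/q}\leq w_j/\Gamma$, and both claims follow from Theorem~\ref{gadget}.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{hard}
The following hold for $n\times n$ matrices, even if they are required to be $3$-normal.
\begin{enumerate}
\item There is an absolute constant $c>0$ so that, unless $\mathrm{P}=\mathrm{NP}$, no polynomial time algorithm approximates $d_p$ within a factor $O(n^c)$.
\item If for some $\epsilon>0$ a polynomial time algorithm approximates $d_p$ within a factor $O(n^{1-1/p-\epsilon})$, then for some constant $\kappa$ there is a polynomial time algorithm for $\mathrm{GapCVP}$ with factor $r^\kappa$.
\end{enumerate}
\end{theorem}
\begin{proof}
As the closest vector problem in bounded rank can be solved in polynomial time~\cite{GLS}, we can assume that $r$ is large. We first bound the bit length in terms of $r$, by a routine use of basis reduction.

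\begin{lemma}\label{short}
Given $(G,t)$, with $\lambda=\lambda_2(G,t)$, we can in polynomial time either decide whether $\lambda\leq1$, or find $(G',t')$ with at most $r+1$ rows and dyadic entries of $O(r^2)$ bits so that $\lambda_2(G',t')\leq3$ if $\lambda\leq1$ and $\lambda_2(G',t')\geq\lambda/2$ if $\lambda\geq1$.
\end{lemma}
\begin{proof}
After reducing the basis~\cite{LLL}, the product of the lengths of the columns $g_l$ is at most $2^{r^2}$ times the volume that they span. Hence, for all real $z$,
\begin{equation}\label{reduced}
|z_l|\,|g_l|\leq2^{r^2}|Gz|.
\end{equation}
Babai's algorithm~\cite{Ba} finds a lattice point within $2^{r/2}\lambda$ of $t$, which we subtract from $t$. If now $|t|>2^r$, then $\lambda>1$. Otherwise, by Equation~\ref{reduced}, no lattice point within distance $1$ of $t$ involves a column longer than $2^{r^2+r+1}$. We discard such columns (if none remain, we can decide whether $\lambda\leq1$). We replace each column shorter than $1/r$ by an integer multiple of length between $1/r$ and $2/r$, which increases the distance to $t$ by at most $1$. We have passed to a sublattice, whose distance to $t$ is at least $\lambda$, and is at most $2$ if $\lambda\leq1$.

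Equation~\ref{reduced} still holds, and now gives $\|z\|_\infty\leq r2^{r^2}|Gz|$. So if we write $G$ and $t$ in orthonormal coordinates on their span and round to $O(r^2)$ binary places, the columns stay independent and $|Gz-t|$ changes by at most $(1+|Gz-t|)/4$ for every $z$. The claim follows.
\end{proof}

Suppose $d_p$ can be approximated within $O(n^\alpha)$, where $0<\alpha<1/q$ is rational. Let $a$ be an absolute constant, specified below, and let
$$\kappa=\frac{(a+2)\alpha}{1-q\alpha}.$$
We shall solve $\mathrm{GapCVP}$ with factor $r^\kappa$. This proves the second statement. As $q\leq2$, we have $\kappa\to0$ as $\alpha\to0$ uniformly in $p$, so the first statement then follows from Theorem~\ref{cvp}. In the rest of the proof, $c$ and $C$ may depend on $\alpha$.

We apply Lemma~\ref{short} and add zero rows so that the number of rows is a power of two, $m\leq2r+2$. We next pass from $\ell_2$ to $\ell_p$. Let $\Phi$ be an $m\times m$ Hadamard matrix with entries $\pm1$, and fix an integer $\nu\geq1/\alpha$. Let $\Sigma$ be a random diagonal matrix whose entries are $2\nu$-wise independent uniform signs. The sample space can be taken to be explicit and of size $O(m^\nu)$~\cite{ABI}. For any real vector $y$,
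$$\|\Phi\Sigma y\|_p\geq m^{1/p-1/2}|\Phi\Sigma y|=m^{1/p}|y|,\qquad \mathbb{E}\|\Phi\Sigma y\|_{2\nu}^{2\nu}\leq m(2\nu)^\nu|y|^{2\nu},$$
the second bound being Khintchine's inequality. Thus, if $\lambda\leq1$, one of the pairs $(\Phi\Sigma G',\Phi\Sigma t')$ has $\lambda_p\leq3\sqrt{2\nu}\,m^{1/p+1/(2\nu)}$. If $\lambda>r^\kappa$, all of them have $\lambda_p\geq m^{1/p}r^\kappa/2$. We clear denominators and choose a power of two $\rho$ accordingly. This gives polynomially many integral instances, so that one has $\lambda_p\leq\rho$ in the first case and all have $\lambda_p\geq c\rho r^{\kappa-\alpha}$ in the second.

We apply Proposition~\ref{encode} to each of them, with $\Gamma=\lceil r^\kappa\rceil$. The bit lengths are bounded by a fixed power of $r$, so the matrices have size $n\leq r^a\Gamma^q$ for an absolute constant $a$. In the first case one pair has $d_p\leq C/\Gamma$. In the second, all pairs have $d_p\geq cr^{\kappa-\alpha}/(\Gamma\log r)$. On the other hand, by the choice of $\kappa$,
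$$n^\alpha\leq Cr^{a\alpha+q\alpha\kappa}=Cr^{\kappa-2\alpha}.$$
For large $r$ the algorithm therefore distinguishes the two cases.
\end{proof}

We remark that $K$, $K'$ and $H$ in Theorem~\ref{gadget} are real, and that the upper bound there uses a permutation matrix. So Theorem~\ref{hard} also holds for pairs of real symmetric matrices under orthogonal conjugation. It also holds for the left-right action of two unitaries on pairs of matrices. Namely, if $\Lambda\geq\|A\|$, the minimum of $\max(\Lambda\|UV^*-I\|_p,\|UAV^*-B\|_p)$ lies between $d_p(A,B)/2$ and $d_p(A,B)$.

\section{Couplings and matrices with small blocks}

In this section we show that the exponent $1-1/p$ is attained for $k$-normal matrices. Constants may now depend on $k$.

Let $X=X_1+iX_2$ and $Y=Y_1+iY_2$ be square matrices, not necessarily of the same size, with $X_l$ and $Y_l$ Hermitian. For a linear map $T$ from the space of $X$ to that of $Y$, let
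$$\partial_{XY}T=(TX_1-Y_1T,\ TX_2-Y_2T).$$
We give such pairs the Euclidean norm. If $T$ is unitary, $|\partial_{XY}T|=|TXT^*-Y|$. In general,
\begin{equation}\label{perturb}
|\partial_{X'Y'}T-\partial_{XY}T|\leq(|X'-X|+|Y'-Y|)\,|T|.
\end{equation}

For $n\times n$ matrices $A$ and $B$, we define
$$\sigma(A,B)^2=\min\Big\{\sum_\nu|\partial_{AB}T_\nu|^2:\ \sum_\nu T_\nu^*T_\nu=\sum_\nu T_\nu T_\nu^*=I\Big\},$$
where $(T_\nu)$ varies over finite families, that is, over Kraus operators of unital quantum channels. Taking a single unitary shows that $\sigma\leq d_2$.

\begin{theorem}\label{round}
If $A$ and $B$ are $k$-normal, then $d_1(A,B)\leq C\sqrt{n}\,\sigma(A,B)$.
\end{theorem}

As in~\cite{HW} for eigenvalues and in~\cite{GK} for distance matrices, we use Birkhoff's theorem to pass from a coupling to a matching. Here this deals only with the largest blocks. Those left unmatched have to be broken into smaller ones, so we first study this operation.

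\subsection{Splitting blocks}
Let $k\geq2$. By a block we mean a square matrix of size at most $k$. It is \emph{reducible} if it is unitarily equivalent to a direct sum of two smaller ones. For a block $X$ of size $k$, let $\gamma(X)$ be its Frobenius distance to the closed set of reducible matrices. This is $1$-Lipschitz with respect to $d_2$. For smaller blocks, let $\gamma(X)=0$. We define
$$D(X,Y)=\min(d_2(X,Y),\ \gamma(X)+\gamma(Y)),$$
where $d_2=\infty$ if the sizes differ. Note that $D(X,Y)=\gamma(X)$ if $\gamma(Y)=0$. The following is a quantitative form of Schur's lemma.

\begin{lemma}\label{schur}
Let $X$ and $Y$ be blocks.
\begin{enumerate}
\item If $\tr T=0$, then $\gamma(X)|T|\leq k^2|\partial_{XX}T|$.
\item For every $T$, we have $D(X,Y)|T|\leq C|\partial_{XY}T|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $S$ be Hermitian with eigenvalues $s_i$, the largest and smallest of which differ by $w$. In an eigenbasis, $SX_l-X_lS$ has entries $(s_i-s_j)(X_l)_{ij}$. The spectrum has a gap of length at least $w/k$, and deleting the entries of $X$ that cross this gap gives a reducible matrix. Hence
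\begin{equation}\label{gap}
w\,\gamma(X)\leq k|\partial_{XX}S|.
\end{equation}
If $\tr S=0$, then $w\geq|S|/\sqrt{k}$. The first claim follows, since both $|T|^2$ and $|\partial_{XX}T|^2$ are sums of the contributions of the Hermitian and skew-Hermitian parts of $T$.

For the second, let $\|T\|=1$ and $\epsilon=|\partial_{XY}T|$. By the product rule, $|\partial_{XX}(T^*T)|$ and $|\partial_{YY}(TT^*)|$ are at most $2\epsilon$. Suppose both blocks have size $k$ and $T^*T\geq I/2$. As $s^{-1/2}$ is Lipschitz on $[1/2,1]$, the above formula for the entries gives $|\partial_{XX}((T^*T)^{-1/2})|\leq C\epsilon$. So the unitary $T(T^*T)^{-1/2}$ shows that $d_2(X,Y)\leq C\epsilon$.

In all other cases, if $X$ has size $k$, then $T^*T$ has the eigenvalue $1$ and an eigenvalue less than $1/2$. So $\gamma(X)\leq4k\epsilon$ by Equation~\ref{gap}, and similarly for $Y$.
\end{proof}

To split nearby blocks in the same way, we use a random partition whose scale is the distance to the reducible matrices, as in the extension method of Lee and Naor~\cite{LN}.

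\begin{proposition}\label{split}
Given a finite set of blocks, we can assign to each $X$ in the set a random $(k-1)$-normal matrix $X^\flat$ of the same size so that $|X^\flat-X|\leq3\gamma(X)$ and, for all $X$, $Y$ in the set and all $T$,
$$\mathbb{E}|\partial_{X^\flat Y^\flat}T|\leq C|\partial_{XY}T|.$$
\end{proposition}
\begin{proof}
If $\gamma(X)=0$, let $X^\flat=X$. Let $\eta=1/(4k^2)$. We go through the other blocks in order of decreasing $\gamma$, and call $X$ a \emph{centre} unless $d_2(X,Z)\leq\eta\gamma(Z)/2$ for an earlier centre $Z$. For each centre $Z$, consider the $1$-Lipschitz function
$$\varphi_Z(X)=\max(0,\ \eta\gamma(Z)-d_2(X,Z)).$$
If $\gamma(X)>0$, then $\varphi_Z(X)\geq\eta\gamma(X)/2$ for some $Z$. Whenever $\varphi_Z(X)>0$, we have $\gamma(X)/2\leq\gamma(Z)\leq2\gamma(X)$. So such centres have conjugates that lie within $2\eta\gamma(X)$ of $X$ and are at least $\eta\gamma(X)/4$ apart. By comparing volumes, there are at most $C$ of them.

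We assign centres by correlated sampling~\cite{KT}. Take a sequence of independent pairs $(Z,\theta)$, with $Z$ a uniform centre and $\theta$ uniform in $[0,\eta\max\gamma]$. Let $Z(X)$ be the centre in the first pair with $\theta<\varphi_Z(X)$. Considering the first pair accepted by either $X$ or $Y$, we see that
\begin{equation}\label{cut}
\mathbb{P}(Z(X)\neq Z(Y))\leq\frac{\sum_Z|\varphi_Z(X)-\varphi_Z(Y)|}{\sum_Z\max(\varphi_Z(X),\varphi_Z(Y))}\leq\frac{C\,d_2(X,Y)}{\gamma(X)+\gamma(Y)}.
\end{equation}
For each centre $Z$, fix a nearest reducible matrix $Z^\circ$. If $Z(X)=Z$, choose a unitary $U$ minimising $|X-UZU^*|$ and let $X^\flat=UZ^\circ U^*$. Then $|X^\flat-X|\leq(1+\eta)\gamma(Z)\leq3\gamma(X)$. By Equation~\ref{perturb}, we always have
\begin{equation}\label{crude}
|\partial_{X^\flat Y^\flat}T|\leq|\partial_{XY}T|+3(\gamma(X)+\gamma(Y))|T|.
\end{equation}

If $D(X,Y)=\gamma(X)+\gamma(Y)$, the claim follows from Lemma~\ref{schur}. Otherwise $D(X,Y)=d_2(X,Y)$, and both blocks have $\gamma>0$. By Equations~\ref{cut} and~\ref{crude} and Lemma~\ref{schur}, the event $Z(X)\neq Z(Y)$ contributes at most $C|\partial_{XY}T|$ to the expectation.

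Finally, suppose $Z(X)=Z(Y)=Z$. After changing bases by the chosen unitaries, we have $X=Z+E$, $Y=Z+F$ and $X^\flat=Y^\flat=Z^\circ$, with $|E|,|F|\leq\eta\gamma(Z)$. By minimality, $E$ and $F$ are orthogonal to the orbit of $Z$ at $Z$. That is, $\sum_l\tr(E_l(SZ_l-Z_lS))=0$ for skew-Hermitian $S$, hence by linearity for all $S$, and likewise for $F$. Write $T=\zeta I+T_0$ with $\tr T_0=0$. Then
$$\partial_{XY}T=\partial_{ZZ}T_0+\zeta\,(E_l-F_l)_{l=1,2}+(T_0E_l-F_lT_0)_{l=1,2}.$$
The first two terms are orthogonal. By Lemma~\ref{schur}, the third has norm at most $2\eta\gamma(Z)|T_0|\leq|\partial_{ZZ}T_0|/2$. Hence $|\partial_{ZZ}T_0|\leq2|\partial_{XY}T|$. Using Equation~\ref{perturb} and Lemma~\ref{schur} again,
$$|\partial_{Z^\circ Z^\circ}T|=|\partial_{Z^\circ Z^\circ}T_0|\leq|\partial_{ZZ}T_0|+2\gamma(Z)|T_0|\leq C|\partial_{XY}T|,$$
which completes the proof.
\end{proof}

\subsection{From couplings to unitaries}
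Let $A=\bigoplus_aX_a$ and $B=\bigoplus_bY_b$. A \emph{coupling} of these decompositions is a finite family of maps $T$, each from the space of some $X_a$ to that of some $Y_b$, so that $\sum T^*T=I$ over the maps leaving any $X_a$ and $\sum TT^*=I$ over the maps entering any $Y_b$. Its \emph{cost} is the sum of $|T|\,|\partial_{X_aY_b}T|$ over the family.

If we refine the decompositions and cut each $T$ into the corresponding pieces, we again get a coupling. By the Cauchy-Schwarz inequality, the cost does not increase.

\begin{proof}[Proof of Theorem~\ref{round}]
A family attaining $\sigma(A,B)$ is a coupling of the trivial decompositions. As $\sum_\nu|T_\nu|^2=n$, its cost is at most $\sqrt{n}\,\sigma(A,B)$. So it suffices to show that, if there is a coupling of cost $\omega$ between decompositions into blocks of size at most $k$, then $d_1(A,B)\leq C\omega$. We use induction on $k$.

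Let $\pi_{ab}$ be the sum of $|T|^2/k$ over the maps from $X_a$ to $Y_b$. For $k=1$, this matrix is doubly stochastic and $\omega=\sum\pi_{ab}|X_a-Y_b|$, so the claim follows from Birkhoff's theorem.

Let $k\geq2$. By Lemma~\ref{schur}, $\sum\pi_{ab}D(X_a,Y_b)\leq C\omega$. The rows and columns of $\pi$ belonging to blocks of size $k$ have sum $1$. So the submatrix that they determine is doubly substochastic, and hence is the expectation of a random partial matching. The probability that a block $X_a$ of size $k$ is unmatched is the sum of $\pi_{ab}$ over the smaller blocks $Y_b$, and for these $D(X_a,Y_b)=\gamma(X_a)$. The same holds with $A$ and $B$ interchanged. Thus some partial matching satisfies
\begin{equation}\label{match}
\sum_{\text{matched}}D(X_a,Y_b)+\sum_{\text{unmatched}}\gamma(X_a)+\sum_{\text{unmatched}}\gamma(Y_b)\leq C\omega.
\end{equation}
Removing from the matching the pairs with $D<d_2$ does not change the left side. So we can assume that $D=d_2$ on matched pairs.

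Write $A=A'\oplus A''$ and $B=B'\oplus B''$, where $A'$ and $B'$ consist of the matched blocks. We apply Proposition~\ref{split} to all the blocks, and extend the notation $\flat$ to their direct sums. By Equation~\ref{match}, each of
$$d_1(A',B'),\qquad\|A''-A''^\flat\|_1,\qquad\|B''-B''^\flat\|_1,\qquad\mathbb{E}\,d_1(A'^\flat,B'^\flat)$$
is at most $C\omega$. For the last of these, we take $T$ in Proposition~\ref{split} to be an optimal unitary for each matched pair.

The given maps also form a coupling for $A^\flat$ and $B^\flat$, of expected cost at most $C\omega$. This can be refined to blocks of size at most $k-1$. By induction, $\mathbb{E}\,d_1(A^\flat,B^\flat)\leq C\omega$. Now Proposition~\ref{cancel} gives
$$d_1(A''^\flat,B''^\flat)=d_1(A^\flat,A'^\flat\oplus B''^\flat)\leq d_1(A^\flat,B^\flat)+d_1(A'^\flat,B'^\flat).$$
Taking expectations and using the triangle inequality, we get $d_1(A'',B'')\leq C\omega$. As $d_1(A,B)\leq d_1(A',B')+d_1(A'',B'')$, the claim follows.
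\end{proof}

\begin{theorem}\label{alg}
For each fixed $k$, a deterministic polynomial time algorithm approximates $d_p$ within a factor $O(n^{1-1/p})$ for $k$-normal $n\times n$ matrices.
\end{theorem}
\begin{proof}
As $d_p\leq d_1$ and $\sigma\leq d_2\leq n^{1/2-1/p}d_p$, Theorem~\ref{round} gives
$$d_p\leq C\sqrt{n}\,\sigma\leq Cn^{1-1/p}d_p.$$
So it suffices to compute $\sigma$ within a factor $2$.

Regard each $T_\nu$ as a vector $v_\nu$ with $n^2$ coordinates, and let $P=\sum_\nu v_\nu v_\nu^*$. Then $\sigma^2$ is the minimum of a rational linear function over the positive semidefinite matrices $P$ with both partial traces equal to $I$. In its affine hull, this convex set contains the ball of radius $1/n$ about $I/n$, and $|P|\leq n$ on it. So the ellipsoid method~\cite{GLS} finds $\sigma^2$ with error $2^{-h}$ in time polynomial in $h$ and the input length $N$.

If $A$ and $B$ are unitarily equivalent, then $\sigma=0$. If not, then by Pearcy's form of Specht's theorem~\cite{Pe}, some word of length at most $2n^2$ has different traces on $(A,A^*)$ and $(B,B^*)$. These traces lie in $\Q(i)$ and have bit length polynomial in $N$. Hence $d_1\geq2^{-N^C}$, and by Theorem~\ref{round} a similar bound holds for $\sigma$. Thus a polynomial value of $h$ is enough.
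\end{proof}

\section{Amplifications and arbitrary matrices}\label{ampl}

Let $A^{(m)}$ be the direct sum of $m$ copies of $A$. Marcoux and Zhang~\cite[Theorem 5.1]{MZ} proved that there exist matrices with $d_\infty(A^{(m)},B^{(m)})<d_\infty(A,B)$ for some $m$, without exhibiting them. The construction of Section~\ref{systems} gives explicit ones, with the largest possible order of decrease for blocks of bounded size.

\begin{proposition}\label{double}
Let $A$ and $B$ be the $2$-normal matrices of size $n=6L+1$ associated to
$$M=\begin{pmatrix}1&1&0\\0&1&1\\1&0&1\end{pmatrix},\qquad L_1=L_2=L_3=L.$$
Then $d_p(A,B)\geq c$, while $d_p(A^{(2)},B^{(2)})\leq Cn^{1/p-1}$. On the other hand, all $k$-normal $n\times n$ matrices satisfy $d_p(A,B)\leq C_kn^{1-1/p}d_p(A^{(m)},B^{(m)})$ for all $m$.
\end{proposition}
\begin{proof}
For integral $x$, the coordinates of $Mx$ have an even sum. So $\mu=\infty$, and Theorem~\ref{gadget} gives the first bound. However, $x=(1,1,-1)$ solves $Mx=2e_1$. Sliding the blocks of one copy of $Z$ according to $x$, as in the proof of Theorem~\ref{gadget}, gives the second bound.

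For the last statement, cut a unitary of size $mn$ into $m^2$ blocks of size $n$ and divide them by $\sqrt{m}$. This gives a family as in the definition of $\sigma$. Hence
$$\sigma(A,B)\leq m^{-1/2}d_2(A^{(m)},B^{(m)})\leq n^{1/2-1/p}d_p(A^{(m)},B^{(m)}),$$
and we apply Theorem~\ref{round}.
\end{proof}

The lower bounds of Theorem~\ref{hard} apply to arbitrary matrices, but the constant in Theorem~\ref{round} grows rapidly with $k$. We conjecture that
$$d_2(A,B)\leq n^{1/2+o(1)}\sigma(A,B)$$
for all $n\times n$ matrices. We have no proof of this. By Proposition~\ref{double} and its proof, the exponent cannot be lowered. The conjecture would extend Theorem~\ref{alg} to arbitrary matrices, up to a factor $n^{o(1)}$.

\begin{thebibliography}{99}

\bibitem{AGLOW} Allen-Zhu, Z., Garg, A., Li, Y., Oliveira, R. and Wigderson, A.
\textit{Operator scaling via geodesically convex optimization, invariant theory and polynomial identity testing.} STOC 2018; arXiv:1804.01076.

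\bibitem{ABI} Alon, N., Babai, L. and Itai, A.
\textit{A fast and simple randomized parallel algorithm for the maximal independent set problem.} J. Algorithms \textbf{7} (1986), 567--583.

\bibitem{Ba} Babai, L.
\textit{On Lov\'asz' lattice reduction and the nearest lattice point problem.} Combinatorica \textbf{6} (1986), 1--13.

\bibitem{Bh} Bhatia, R.
\textit{Matrix analysis.} Graduate Texts in Mathematics \textbf{169}, Springer-Verlag, New York, 1997.

\bibitem{BDM} Bhatia, R., Davis, C. and McIntosh, A.
\textit{Perturbation of spectral subspaces and solution of linear operator equations.} Linear Algebra Appl. \textbf{52/53} (1983), 45--67.

\bibitem{BDMWW} B\"urgisser, P., Do\u{g}an, M. L., Makam, V., Walter, M. and Wigderson, A.
\textit{Complexity of robust orbit problems for torus actions and the abc-conjecture.} CCC 2024; arXiv:2405.15368.

\bibitem{CEMQ} Chizewer, J., Everett, S., Mithal, D. and Qiao, Y.
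\textit{Random tensor isomorphism under orthogonal and unitary actions.} arXiv:2603.27128.

\bibitem{DL} Dadarlat, M. and Loring, T. A.
\textit{A universal multicoefficient theorem for the Kasparov groups.} Duke Math. J. \textbf{84} (1996), 355--377.

\bibitem{EL} Exel, R. and Loring, T. A.
\textit{Almost commuting unitary matrices.} Proc. Amer. Math. Soc. \textbf{106} (1989), 913--915.

\bibitem{GK} Gadgil, S. and Krishnapur, M.
\textit{Lipschitz correspondence between metric measure spaces and random distance matrices.} arXiv preprint, 2011.

\bibitem{Ga} Gao, S.
\textit{Mathematics and efficiency of Song's CVP hardness reduction.} arXiv:2610.39211.

\bibitem{GLS} Gr\"otschel, M., Lov\'asz, L. and Schrijver, A.
\textit{Geometric algorithms and combinatorial optimization.} Springer-Verlag, Berlin, 1988.

\bibitem{HW} Hoffman, A. J. and Wielandt, H. W.
\textit{The variation of the spectrum of a normal matrix.} Duke Math. J. \textbf{20} (1953), 37--39.

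\bibitem{KT} Kleinberg, J. and Tardos, \'E.
\textit{Approximation algorithms for classification problems with pairwise relationships: metric labeling and Markov random fields.} J. ACM \textbf{49} (2002), 616--639.

\bibitem{LN} Lee, J. R. and Naor, A.
\textit{Extending Lipschitz functions via random metric partitions.} Invent. Math. \textbf{160} (2005), 59--95.

\bibitem{LLL} Lenstra, A. K., Lenstra, H. W. and Lov\'asz, L.
\textit{Factoring polynomials with rational coefficients.} Math. Ann. \textbf{261} (1982), 515--534.

\bibitem{LPS} Li, C.-K., Poon, Y.-T. and Schulte-Herbr\"uggen, T.
\textit{Least-squares approximation by elements from matrix orbits achieved by gradient flows on compact Lie groups.} arXiv:0812.1817.

\bibitem{MSZ} Marcoux, L. W., Sarkowicz, P. and Zhang, Y.
\textit{Kaplansky's problem and unitary orbits in matrix amplifications.} arXiv:2508.13834.

\bibitem{MZ} Marcoux, L. W. and Zhang, Y.
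\textit{On Specht's theorem in UHF $C^*$-algebras.} J. Funct. Anal. \textbf{280} (2021).

\bibitem{Pe} Pearcy, C.
\textit{A complete set of unitary invariants for operators generating finite $W^*$-algebras of type I.} Pacific J. Math. \textbf{12} (1962), 1405--1416.

\end{thebibliography}
\end{document}
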